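\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Dfn}[1]{\emph{#1}}
\newcommand{\Fill}{\mathcal F_{01}^{ne}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\Dbot}{D_{bot}}
\newcommand{\Dtop}{D_{top}}

\title[Maximal fillings of moon polyominoes: a short proof]{A short
  proof that the maximal $0$-$1$-fillings of a moon polyomino form an
  interval of rc-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Martin Rubey showed that the maximal $0$-$1$-fillings of a moon
  polyomino without long north-east chains are the rc-graphs of a
  single permutation that fit inside the polyomino, and that they
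  form an interval in the poset defined by chute moves.  We give a
  short proof of both statements from the definitions.  An extremal
  choice of an empty cell produces a chute move, and counting the
  pipes that cross a lattice path does the rest.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Multitriangulations, fillings and rc-graphs}

A $k$-triangulation of a convex polygon is a maximal set of diagonals
no $k+1$ of which cross pairwise.  To count these, Jakob
Jonsson~\cite{Jonsson} recorded them as $0$-$1$-fillings of a
staircase, where pairwise crossing diagonals become a north-east
chain.  He also extended the problem from staircases to moon
polyominoes.

Such fillings turned out to be rc-graphs, the diagrams used by Sergey
Fomin and Anatol Kirillov~\cite{FK} and by Nantel Bergeron and Sara
Billey~\cite{BB} to describe Schubert polynomials.  This was seen by
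Alexander Woo~\cite{Woo} for triangulations, and by Vincent Pilaud
and Michel Pocchiola~\cite{PP} and Christian Stump~\cite{Stump} for
$k$-triangulations.  Arbitrary moon polyominoes were treated by Luis
Serrano and Christian Stump~\cite[Theorem~2.6]{SS} and by Martin
Rubey~\cite[Theorem~3.2]{Rubey}.  Rubey's theorem says in addition
that the maximal fillings form an interval in the poset of rc-graphs
ordered by chute moves.  It is this stronger statement,
Theorem~\ref{thm:main} below, that we prove here.

The theorem led Rubey to conjecture that the poset is a lattice.  The
conjecture has since been proved by Ilani Axelrod-Freed, Colin
Defant, Hanna Mularczyk, Son Nguyen and Katherine Tung~\cite{ADMNT},
and independently by Sara Billey, Connor McCausland and Clare
Minnerath~\cite{BMM}.

\subsection{Chute moves and antidiagonals}

We know of two earlier proofs for general moon polyominoes.  Rubey
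shows that every maximal filling but one admits a chute move.  To
locate the move he needs four auxiliary lemmas and a delicate
analysis of the boundary of the
polyomino~\cite[Lemmas~3.4--3.7, Theorem~3.8]{Rubey}.  Serrano and
Stump describe the permutation by its essential set, and then appeal
to the duality between antidiagonals and rc-graphs.  This duality is
due to Allen Knutson and Ezra Miller~\cite[Theorem~B]{KM}, and has a
combinatorial proof by Ning Jia and Ezra Miller~\cite{JM}.  The
second route does not address the interval property.

We keep the plan of pushing a filling down by chute moves, which
Rubey adapted from~\cite{BB}.  The first simplification is the rule
for finding the move: \emph{among the empty cells that are not the
first cell of a chain forcing them to be empty, take one furthest to
the south-west}.  With this choice a single exchange of the tails of
two chains replaces the four lemmas and the analysis of the boundary,
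see Theorem~\ref{thm:chute}.  Exchanging tails is also the mechanism
behind Rubey's `chain induction'~\cite[Lemma~3.4]{Rubey}.

The second simplification is that one inequality,
Lemma~\ref{lem:count}, gives all the remaining claims at once: the
fillings are reduced, every rc-graph inside the polyomino occurs, and
the interval contains nothing else.  The inequality is obtained by
counting pipes as in~\cite[Proposition~9]{JM}, which is the easy half
of the duality, along a chain extended beyond the polyomino as
in~\cite{SS}.  We need neither the hard half, nor essential sets, nor
the Bruhat order, nor the fact that chute moves connect all rc-graphs
of a permutation.  Everything that we use is proved below.

\section{Definitions}
\label{sec:definitions}

\subsection{Polyominoes}

A \Dfn{cell} is a pair $(i,j)$ of positive integers, drawn as a unit
square in row $i$ and column $j$, with row $1$ on top.  The cell
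$(i,j)$ is \Dfn{weakly north-east} of $(i',j')$ if $i\le i'$ and
$j\ge j'$, and \Dfn{strictly north-east} if both inequalities are
strict.  A cell is strictly north-east of a set if it is strictly
north-east of each of its cells.  `South-west' is used likewise.

\begin{dfn}
  A \Dfn{moon polyomino} is a finite set $M$ of cells whose rows and
  columns are intervals, such that any two columns, regarded as sets
  of row indices, are comparable under inclusion.  (The last
  condition holds for columns if and only if it holds for rows.)  A
  \Dfn{rectangle} is a product $I\times J$ of two intervals.  A
  \Dfn{maximal rectangle} is one that is maximal among the rectangles
  contained in $M$.
\end{dfn}

Throughout, $M$ is a moon polyomino and $k\ge0$ is an integer.  The
shape of $M$ enters only through the following well-known
observation.

\begin{lem}\label{lem:rectangles}
  Let $R=I\times J$ and $R'=I'\times J'$ be maximal rectangles.
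  \begin{enumerate}
  \item[(a)] Every cell of $M$ lies in a row of $R$ or in a column of
    $R$.
  \item[(b)] We have $I'\subseteq I$ and $J\subseteq J'$, or else
    $I\subseteq I'$ and $J'\subseteq J$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By maximality, $J$ indexes all the columns of $M$ that contain $I$,
  and $I$ is the shortest of these columns.  Every other column is
  therefore contained in $I$, which is (a).  Being columns, $I$ and
  $I'$ are comparable, and the smaller one is contained in every
  column that contains the larger one.  This is (b).
\end{proof}

\subsection{Fillings and Chains}

A \Dfn{$0$-$1$-filling} puts a zero or a one into each cell of $M$.
Cells with a zero are called \Dfn{empty}, and \emph{we identify a
filling with its set $D\subseteq M$ of empty cells}.

\begin{dfn}
  An \Dfn{$m$-chain} is a sequence of $m$ cells, each strictly
  north-east of the one before, that lies in a rectangle contained in
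  $M$.  A filling is \Dfn{admissible} if it has no $(k+1)$-chain of
  ones.  An admissible filling $D$ is \Dfn{maximal} if no proper
  subset of $D$ is admissible.  Equivalently, every $\epsilon\in D$
  has a \Dfn{witness}, that is, a $(k+1)$-chain whose only empty cell
  is $\epsilon$.

  We write $\Fill(M,k)$ for the set of maximal fillings, and
  $\Fill(M,k,\mathbf r)$ for the set of those with $\mathbf r_i$
  empty cells in row $i$, for all $i$.
\end{dfn}

Thus `maximal' refers to the ones, and every admissible set contains
a maximal filling as a subset.

\begin{rmk}
  In~\cite{Rubey} the longest chain of ones is required to have
  length exactly $k$.  For maximal fillings this is automatic, except
  in the trivial case that $M$ contains no $k\times k$ square.  In
  that case our only maximal filling consists entirely of ones.
\end{rmk}

\subsection{Pipe dreams}

\begin{dfn}
  A \Dfn{pipe dream} is a finite set of cells.  Each of its cells
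  carries a \Dfn{cross}, joining the left side of the cell to the
  right side and the bottom to the top.  Every other cell of the
  quarter plane carries an \Dfn{elbow joint}, joining left to top and
  bottom to right.  We follow the resulting pipes northwards and
  eastwards.  If for each $i$ the pipe starting on the left border in
  row $i$ ends on the top border in column $w(i)$, we have a pipe
  dream \Dfn{for} $w$.

  A pipe dream is \Dfn{reduced}, or an \Dfn{rc-graph}, if no two
  pipes cross twice.  We write $\RC(w)$ for the set of reduced pipe
  dreams for $w$, and $\RC(w,\mathbf r)$ for the set of those with
  $\mathbf r_i$ crosses in row $i$, for all $i$.
\end{dfn}

In particular every filling is a pipe dream, with its zeros as
crosses.

\begin{dfn}\label{dfn:chute}
  Let $T$ be a rectangle with at least two rows and two columns.
  Denote its corner cells by $\alpha$ (north-west), $\beta$
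  (south-east), $\delta$ (south-west) and $\epsilon$ (north-east).
  Then $T$ is \Dfn{chutable} in a pipe dream $D$ if
  $T\setminus D=\{\alpha,\beta,\delta\}$.  The corresponding
  \Dfn{chute move} replaces $D$ with
  $(D\setminus\{\epsilon\})\cup\{\delta\}$.  With dots for elbow
  joints, an example is
  \[
    \begin{array}{|cccc|}\hline
      \bullet&+&+&+\\ +&+&+&+\\ \bullet&+&+&\bullet\\\hline
    \end{array}
    \quad\rightsquigarrow\quad
    \begin{array}{|cccc|}\hline
      \bullet&+&+&\bullet\\ +&+&+&+\\ +&+&+&\bullet\\\hline
    \end{array}\;.
  \]
\end{dfn}

The next facts are standard, compare~\cite{BB}.

\begin{lem}\label{lem:pipes}
  Let $D$ be a pipe dream for $w$, and let $\ell(w)$ be the number of
  inversions of $w$.
  \begin{enumerate}
  \item[(a)] $D$ is reduced if and only if $|D|=\ell(w)$.
  \item[(b)] If $D$ is not reduced, a proper subset of $D$ is a pipe
    dream for $w$.
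  \item[(c)] A chute move turns $D$ into a pipe dream for $w$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Two pipes cross an odd number of times exactly when they form an
  inversion, which gives (a).  For (b), delete two crosses formed by
  the same two pipes; this only swaps their segments in between.  For
  (c), the move affects only the two pipes entering $\delta$.  Both
  before and after the move, the one coming from the left leaves $T$
  through the right side of $\epsilon$, and the other one leaves
  through the top of $\epsilon$.
\end{proof}

Hence $\RC(w)$ is closed under chute moves.  Since each move lowers a
cross, we obtain a partial order on $\RC(w)$ by writing $D\le E$ when
some sequence of chute moves leads from $E$ to $D$.

\section{Maximal Fillings as an Interval of Pipe Dreams}
\label{sec:main}

We begin with the two ends of the interval.

\begin{dfn}
  Consider all $(k+1)\times(k+1)$ squares contained in $M$.  Let
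  $\Dbot=\Dbot(M,k)$ be the set of their south-west corner cells, and
  let $\Dtop=\Dtop(M,k)$ be the set of their north-east corner cells.
  Let $w(M,k)$ be the permutation of the pipe dream $\Dbot$.
\end{dfn}

Here is an example with $k=1$ and $w(M,k)=1264753$:
\[
  \Dtop=
  \begin{array}{cccc}
    &\bullet&+&\\
    \bullet&+&+&+\\
    \bullet&\bullet&+&+\\
    &\bullet&+&\bullet\\
    &\bullet&\bullet&
  \end{array}
  \qquad\qquad
  \Dbot=
  \begin{array}{cccc}
    &\bullet&\bullet&\\
    \bullet&+&\bullet&\bullet\\
    +&+&+&\bullet\\
    &+&+&\bullet\\
    &+&\bullet&
  \end{array}
\]

\begin{rmk}
  These are the fillings of~\cite[Definition~3.1]{Rubey}.  There, a
  cell $\epsilon$ receives a one in $\Dbot$ when it lies in a
  rectangle in $M$ of size at most $k\times k$ whose north-east
  vertex is on the boundary of $M$.  If the $(k+1)\times(k+1)$ square
  with south-west corner $\epsilon$ lies in $M$, this is impossible,
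  as the vertex would be interior to the square.  Otherwise the
  largest square in $M$ with south-west corner $\epsilon$ has side at
  most $k$.  A cell outside $M$ touches it at the north-east vertex
  of a subrectangle containing $\epsilon$, as required.  The case of
  $\Dtop$ is symmetric.
\end{rmk}

\begin{thm}[Martin Rubey~\cite{Rubey}]\label{thm:main}
  For every moon polyomino $M$ and every $k\ge0$, putting
  $w=w(M,k)$, we have
  \begin{align*}
    \Fill(M,k)&=\{E\in\RC(w): E\subseteq M\}\\
              &=\{E\in\RC(w): \Dbot(M,k)\le E\le\Dtop(M,k)\},
  \end{align*}
  and this set contains $\Dbot(M,k)$ and $\Dtop(M,k)$.  In
  particular, $\Fill(M,k,\mathbf r)$ consists of the elements of
  $\RC(w,\mathbf r)$ that have all their crosses in $M$.
\end{thm}

Two symmetries will shorten the proof.  Both preserve the class of
moon polyominoes and send chains to chains.  The \Dfn{reflection} in
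a line from south-west to north-east preserves the relation
`north-east of' and chute moves, and it interchanges the corners
$\alpha$ and $\beta$.  The \Dfn{half-turn} reverses chains, turns
chute moves into their inverses, and interchanges $\Dbot$ and
$\Dtop$.  We apply them only to statements about fillings, never to
permutations.

\begin{lem}\label{lem:bottom}\leavevmode
  \begin{enumerate}
  \item[(a)] Let $R$ be a maximal rectangle with more than $k$ rows
    and more than $k$ columns.  Let $R_0$ be $R$ without its top $k$
    rows and its right-most $k$ columns.  Then $\Dbot$ contains
    $R_0$, but no cell strictly north-east of $R_0$.
  \item[(b)] $\Dbot$ contains the first cell of every $(k+1)$-chain,
    and it is a maximal filling.
  \end{enumerate}
\end{lem}
\begin{proof}
  A $(k+1)\times(k+1)$ square with south-west corner in $R_0$ lies in
  $R$.  If its south-west corner is strictly north-east of $R_0$,
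  then its north-east corner is strictly north-east of $R$, hence
  outside $M$ by Lemma~\ref{lem:rectangles}(a).  This proves (a).

  The rectangle spanned by a $(k+1)$-chain has more than $k$ rows and
  columns, so its south-west corner is in $\Dbot$.  Thus $\Dbot$ is
  admissible.  Given $\epsilon\in\Dbot$, choose a maximal rectangle
  $R$ containing its square, so that $\epsilon\in R_0$.  By (a), the
  north-east $k\times k$ block of $R$ consists of ones, and
  $\epsilon$ followed by the rising diagonal of this block is a
  witness.
\end{proof}

The following lemma is essentially~\cite[Lemma~3.3]{Rubey}, where the
verification is left to the reader.

\begin{lem}\label{lem:closure}
  Let $D'$ arise from a filling $D$ by a chute move in a rectangle
  $T\subseteq M$.
  \begin{enumerate}
  \item[(a)] $D$ is admissible if and only if $D'$ is.
  \item[(b)] If $D$ is maximal, then so is $D'$.
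  \end{enumerate}
\end{lem}
\begin{proof}
  Name the corners of $T$ as in Definition~\ref{dfn:chute}.

  (a) By the half-turn, it suffices to convert a chain of ones of
  $D'$ into an equally long chain of ones of $D$.  We may assume that
  the chain contains $\epsilon$.  Let $R$ be a maximal rectangle
  containing the chain.  If $\epsilon$ has a predecessor in the
  chain, then this predecessor is not in $T$, so it is strictly
  south-west of $\alpha$ or of $\beta$, and that corner can replace
  $\epsilon$.  If $\epsilon$ is the first cell, note that $\delta$
  lies in a column or a row of $R$ by Lemma~\ref{lem:rectangles}(a).
  Then $\alpha$ or $\beta$ lies in $R$, and again it can replace
  $\epsilon$.

  (b) By (a), $D'$ is admissible.  Let $\zeta\in D'$.  We show that
  $D'\setminus\{\zeta\}$ is not admissible.  If $\zeta\notin T$, this
  follows from (a), applied to $D\setminus\{\zeta\}$.

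  Suppose that $\zeta\in T$ is strictly south-west of $\epsilon$.  A
  witness for $\epsilon$ in $D$ has to meet $D'$, so it contains
  $\delta$, necessarily just before $\epsilon$.  Replacing $\delta$
  with $\zeta$ gives a $(k+1)$-chain of ones of
  $D'\setminus\{\zeta\}$.

  Up to reflection, the remaining case is that $\zeta$ lies in the
  top row of $T$ and is not a corner.  Let $\zeta'$ be the bottom
  cell of $T$ in the same column.  In $D\setminus\{\zeta'\}$, perform
  the chute move from $\zeta$ to $\delta$, and then the one from
  $\epsilon$ to $\zeta'$.  The result is $D'\setminus\{\zeta\}$, so
  (a) applies once more.
\end{proof}

We come to the central step, a new proof
of~\cite[Theorem~3.8]{Rubey}.

\begin{thm}\label{thm:chute}
  Every maximal filling $D\ne\Dbot$ has a chutable rectangle
  contained in $M$.
\end{thm}
\begin{proof}
  Call an empty cell \Dfn{settled} if it is the first cell of one of
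  its witnesses.  By Lemma~\ref{lem:bottom}(b), settled cells belong
  to $\Dbot$, and $D\not\subseteq\Dbot$.  So there is an unsettled
  cell $\epsilon\in D$, and we choose it such that all other empty
  cells weakly south-west of it are settled.  Take a witness
  \[
    (A,\delta,\gamma_0,\gamma_1,\dots,\gamma_m),\qquad
    \gamma_0=\epsilon,
  \]
  where $A$ is a possibly empty sequence of $k-m-1$ cells, such that
  the rectangle $T$ spanned by $\delta$ and $\epsilon$ is as small as
  possible.  We claim that $T$ is chutable.

  A cell of $T$ that is not a corner is strictly north-east of
  $\delta$ or strictly south-west of $\epsilon$.  If it contained a
  one, then in the first case it could replace $\epsilon$, giving a
  $(k+1)$-chain of ones.  In the second case it could replace
  $\delta$, making $T$ smaller.  So all these cells are empty.  It
  remains to show that the north-west corner $\alpha$ and the
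  south-east corner $\beta$ contain ones.  By reflection it is enough
  to treat $\alpha$.

  Suppose that $\alpha$ is empty.  Then it is settled, so it has a
  witness $(\alpha,\eta_0,\dots,\eta_{k-1})$.  Let $R$ and $R'$ be
  maximal rectangles containing the witnesses for $\epsilon$ and for
  $\alpha$, respectively, see Figure~\ref{fig:tails}.  We have
  $\delta\notin R'$, since otherwise
  $(\delta,\eta_0,\dots,\eta_{k-1})$ would be a $(k+1)$-chain of
  ones.  As $\delta$ is in the column of $\alpha$, its row is a row
  of $R$ but not of $R'$.  By Lemma~\ref{lem:rectangles}(b), all rows
  of $R'$ are rows of $R$, and all columns of $R$ are columns of
  $R'$.  In particular, $\epsilon\in R'$.

  Let $t\le m$ be the largest index such that $\eta_t$ is in a higher
  row than $\gamma_t$.  This makes sense because $m\le k-1$ and
  $\eta_0$ is higher than $\gamma_0$.  If $\eta_t$ is strictly to the
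  right of $\gamma_t$, then
  \[
    (\gamma_0,\dots,\gamma_t,\eta_t,\dots,\eta_{k-1})
  \]
  is a $(k+1)$-chain in $R'$.  It is a witness beginning with
  $\epsilon$, although $\epsilon$ is unsettled.  So $\eta_t$ is
  weakly to the left of $\gamma_t$.  Being in a row of $R'$ and to
  the right of $\delta$, it lies in $R$.  Moreover, if $t<m$, then
  $\eta_t$ is strictly south-west of $\gamma_{t+1}$, because
  $\eta_{t+1}$ is not higher than $\gamma_{t+1}$.  Therefore
  \[
    (A,\delta,\eta_0,\dots,\eta_t,\gamma_{t+1},\dots,\gamma_m)
  \]
  is a $(k+1)$-chain of ones in $R$, a contradiction.
\end{proof}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=0.6]
    \draw (1,0) rectangle (8,8);
    \draw (0,2.6) rectangle (11,7.2);
    \node[left] at (1,7.7) {$R$};
    \node[right] at (11,6.9) {$R'$};
    \draw[dashed] (3,1.8) rectangle (5.2,3.3);
    \draw (3,1.8)--(5.2,3.3)--(6.6,6);
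    \draw (3,3.3)--(4.2,4.2)--(8.8,5)--(10,6.4);
    \draw[very thick] (1.9,0.8)--(3,1.8)--(4.2,4.2)--(6.6,6);
    \foreach \a/\b in {1.9/0.8,3/1.8,4.2/4.2,6.6/6,8.8/5,10/6.4}
      \fill (\a,\b) circle (0.15);
    \draw[fill=white] (3,3.3) circle (0.15);
    \draw[fill=white] (5.2,3.3) circle (0.15);
    \node[below right] at (1.9,0.95) {$A$};
    \node[left] at (2.9,2) {$\delta$};
    \node[left] at (2.9,3.3) {$\alpha$};
    \node[right] at (5.2,1.8) {$\beta$};
    \node[right] at (5.3,3.25) {$\epsilon=\gamma_0$};
    \node[above left] at (4.2,4.2) {$\eta_0$};
    \node[above] at (6.6,6.1) {$\gamma_1$};
    \node[below right] at (8.8,5) {$\eta_1$};
    \node[left] at (9.9,6.5) {$\eta_2$};
  \end{tikzpicture}
  \caption{exchanging tails, for $k=3$, $m=1$ and $t=0$.  The thick
    line is a forbidden chain of ones.}
  \label{fig:tails}
\end{figure}

So far we have not looked at the pipes.  Call a pipe dream
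\Dfn{confined} if none of its crosses is strictly south-west or
strictly north-east of a maximal rectangle.  By
Lemma~\ref{lem:rectangles}(a), every subset of $M$ is confined.

\begin{lem}\label{lem:count}
  If $E$ is a confined pipe dream for $w(M,k)$, reduced or not, then
  $E\cap M$ is admissible.
\end{lem}
\begin{proof}
  Suppose that a $(k+1)$-chain $C$ avoids $E$.  Let $R$ be a maximal
  rectangle containing $C$, and let $h$ be its number of rows.  Draw
  a diagonal segment from the south-west vertex of $R$ south-westwards
  to a point $p$ on the left border of the quarter plane.  Draw
  another from the north-east vertex of $R$ north-eastwards to a
  point $q$ on the top border, see Figure~\ref{fig:count}.  The
  number $N$ of pipes that start above $p$ and end to the right of
  $q$ depends only on the permutation, so it is the same for $\Dbot$
  and for $E$.  Note that no pipe crosses the rising diagonal of an
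  elbow joint.

  In $\Dbot$, prolong the second segment back to the north-east
  vertex of the rectangle $R_0$ of Lemma~\ref{lem:bottom}(a).  Both
  segments then pass through elbow joints only, whereas $R_0$
  consists of crosses.  Each of the $h-k$ pipes running horizontally
  through $R_0$ arrives from above the first segment and leaves below
  the second.  Hence $N\ge h-k$.

  In $E$, the two original segments pass through elbow joints only,
  because $E$ is confined.  Join them by a path in $R$ that traverses
  the cells of $C$ diagonally, and otherwise takes unit steps north
  and east along grid lines.  This path has $h-k-1$ north steps.
  Each pipe counted by $N$ must pass from the north-west side of the
  resulting path from $p$ to $q$ to its south-east side.  It can do
  so only at a north step, since east steps are crossed from below
  and the diagonal parts are not crossed at all.  Each north step is
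  crossed by a single pipe, so $N\le h-k-1$, a contradiction.
\end{proof}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=0.62]
    \fill[black!15] (1,-4) rectangle (4,-2);
    \draw (0,-5.6)--(0,0)--(6.8,0);
    \draw (1,-4) rectangle (5,-1);
    \draw[very thick] (0,-5)--(1,-4);
    \draw[very thick] (4,-2)--(6,0);
    \draw[->] (0.6,-2.5)--(4.5,-2.5);
    \draw[->] (0.6,-3.5)--(4.5,-3.5);
    \node at (2.5,-3) {\small$R_0$};
    \node[left] at (0,-5) {$p$};
    \node[above] at (6,0) {$q$};
    \node[right] at (5,-3.6) {$R$};
    \begin{scope}[xshift=9.5cm]
      \draw (0,-5.6)--(0,0)--(6.8,0);
      \draw (1,-4) rectangle (5,-1);
      \draw (2,-4) rectangle (3,-3);
      \draw (3,-2) rectangle (4,-1);
      \draw[very thick]
        (0,-5)--(1,-4)--(2,-4)--(3,-3)--(3,-2)--(4,-1)--(5,-1)--(6,0);
      \draw[->] (2.4,-2.5)--(3.7,-2.5);
      \node[left] at (0,-5) {$p$};
      \node[above] at (6,0) {$q$};
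      \node[right] at (5,-3.6) {$R$};
    \end{scope}
  \end{tikzpicture}
  \caption{counting pipes in $\Dbot$ (left) and in $E$ (right), for
    $k=1$ and $h=3$.}
  \label{fig:count}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:chute} and Lemma~\ref{lem:closure}(b), a chute
  move leads from any maximal filling other than $\Dbot$ to another
  maximal filling.  Each move lowers a cross and $M$ is finite, so
  from every maximal filling $D$ we eventually reach $\Dbot$.  By the
  half-turn, $\Dtop$ is a maximal filling too, and $D$ can be reached
  from it.

  By Lemma~\ref{lem:pipes}(c), $D$ is a pipe dream for $w$.  It is
  reduced, since otherwise a proper subset of $D$ would be a pipe
  dream for $w$ by Lemma~\ref{lem:pipes}(b), and thus admissible by
  Lemma~\ref{lem:count}.  Hence $\Fill(M,k)$ is contained in both of
  the other sets in the theorem.

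  Conversely, let $E$ belong to one of these two sets.  Then $E$ is
  confined.  This is clear if $E\subseteq M$, so suppose that
  $\Dbot\le E\le\Dtop$.  A chute move shifts a cross to the
  south-west.  So if $E$ had a cross strictly south-west of a maximal
  rectangle, then so would $\Dbot$.  If it had one strictly
  north-east of a maximal rectangle, then so would $\Dtop$.  Both are
  impossible, as $\Dbot$ and $\Dtop$ are subsets of $M$.

  By Lemma~\ref{lem:count}, $E\cap M$ is admissible, and therefore
  contains a maximal filling $D$.  Since $D$ and $E$ both belong to
  $\RC(w)$, we have $|D|=\ell(w)=|E|$, and so $E=D$.

  Finally, the empty cells of a filling are exactly its crosses,
  which gives the statement about $\mathbf r$.
\end{proof}

\begin{rmk}
  The number of zeros in any maximal filling is thus the number of
  $(k+1)\times(k+1)$ squares contained in $M$.  Also, as anticipated
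  in~\cite{Rubey}, the maximal fillings form a lattice, because
  $\RC(w)$ is a lattice for every permutation $w$ by~\cite{ADMNT,BMM}.
\end{rmk}

\end{document}
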